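\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H_X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\ct}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Hur}{Hur}
\allowdisplaybreaks[1]
\title[Local ring structures on Hilbert schemes of points]{The classification of local ring structures\\ on the cohomology of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
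\subjclass[2020]{14C05, 14N35, 17B69, 37K10}
\keywords{Hilbert scheme of points, canonical class, boundary operator, Hurwitz numbers, quantum cohomology, rigidity}

\begin{document}
\begin{abstract}
For a smooth projective complex surface $X$, we classify the local deformations of the orbifold product on $\bigoplus_{n\geq0}H^*(X^{[n]},\C)$. The cup product is one of them. They correspond bijectively to the sequences in $H^2(X,\C)$ that satisfy an explicit system of quadratic equations, and we give closed formulas for operators generating each ring. When the sequence lies on a line of nonzero square, the equations force the shape of the canonical-class term in Lehn's formula and of its quantum correction. As an application, we show that every local deformation of the class algebras of the symmetric groups is the equivariant quantum cohomology of the Hilbert schemes of the plane or one of an explicit list of its limits.
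\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}\label{sec:introduction}
By the work of Nakajima and Grojnowski \cite{Nakajima,Grojnowski}, the cohomology groups of the Hilbert schemes $X^{[n]}$ of a smooth projective surface form a Fock space that depends only on $H^*(X)$ and its pairing. The ring structure needs more data. Lehn \cite{Lehn} found that multiplication by the boundary class is a cubic expression in the Nakajima operators, corrected by a quadratic term in which the $k$th mode carries the class $(k-1)K_X/2$. Li, Qin, and Wang \cite{LQW} expanded all Chern character operators in Nakajima operators, up to the coefficients of $K_X$ and $K_X^2$. These coefficients were recently computed by Li and Shi \cite{LiShi}. Costello and Grojnowski \cite{CG} gave another construction of the ring from the pair $(H^*(X),K_X)$.

The same Fock space carries other products. Lehn and Sorger \cite{LehnSorger} built one from the symmetric groups and proved that it is the cup product when $K_X$ is numerically trivial. Up to signs it is the orbifold product of the symmetric powers \cite{FG}. For the affine plane, Okounkov and Pandharipande \cite{OP} computed the equivariant quantum product and identified it with the local Gromov--Witten theory of curves of Bryan and Pandharipande \cite{BP}. There Lehn's coefficient $k-1$ is replaced by
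\begin{equation}\label{eq:Omega}
\Omega_k(\xi)=k\,\frac{1+\xi^k}{1-\xi^k}-\frac{1+\xi}{1-\xi},
\end{equation}
where $-\xi$ is the quantum parameter. The same functions govern the extremal quantum corrections on projective surfaces \cite{LiLi}, and their vanishing at $\xi=1$ enters the proof of Ruan's conjecture by Li and Qin \cite{LiQin}. Each of these formulas comes from a geometric calculation. In this paper we ask which products can occur at all, and we show that associativity accounts for the formulas.

We call a product \emph{local} if its three-point function is the exponential of a single integral over $X$, and if the terms of this integral that involve no characteristic class are given by genus-zero Hurwitz numbers. See Definition~\ref{def:local}. The cup product and the Lehn--Sorger product are local for every $X$. In any local product, multiplication by $c_1(\mathcal O_X^{[n]})$ is Lehn's cubic operator plus a term $-\sum_k\fa_{-k}\fa_k(\tau_{2*}\omega_k)$, with $\omega_k\in H^2(X)$ and $\omega_1=0$. Put $S_k=\sum_{i=1}^{k-1}\omega_i\omega_{i+1}$. Our main result is that local products correspond bijectively to the sequences $(\omega_k)$ satisfying
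\begin{equation}\label{eq:Q}
(a\omega_b+b\omega_a)\,\omega_{a+b}-(a+b)\,\omega_a\omega_b=S_{a+b}-S_a-S_b
\qquad(a,b\geq1)
\end{equation}
in $H^4(X)$.

The scalar solutions of \eqref{eq:Q} are the multiples of \eqref{eq:Omega} and their limits at roots of unity. Thus, when $K_X^2\neq0$, the local products built from $K_X$ and $e_X$ form a two-parameter family, in which the cup product is singled out by $X^{[2]}$ and $X^{[3]}$. For the affine plane we obtain the corresponding statement to all orders in the equivariant parameters. It characterizes the quantum cohomology of $(\mathbb A^2)^{[n]}$ by conditions that mention neither Hilbert schemes nor stable maps. When $b_2(X)>1$ there are many further solutions. In particular, the cup product for a K3 surface has a large family of local deformations.

The closest earlier result that we know comes from integrable systems. The Okounkov--Pandharipande operator quantizes the intermediate long wave equation; see \cite{BSTV}. Hone and Novikov \cite{HN} characterized this equation and its limits, within a class of nonlocal wave equations, by a functional equation for the dispersion. Equation~\eqref{eq:Q} is a discrete, vector-valued analogue of theirs, and on the integers it has additional solutions. Our commuting operators are modeled on the conservation laws of that equation \cite{SAK}, and we check them order by order, as in Dubrovin's theory of Hamiltonian perturbations \cite{Dubrovin}. The new steps are the reconstruction of a whole product from $(\omega_k)$, and the sufficiency of \eqref{eq:Q} on a surface. Connected correlators for the cup product on $(\mathbb A^2)^{[n]}$ were studied recently by Mozgovoy \cite{Mozgovoy} in relation to the positivity conjectures of Goulden and Jackson \cite{GJ}.

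Our results have three limits. They characterize the coefficients in those conjectures but do not prove their positivity. The genus-zero normalization is a hypothesis, which we do not remove. For $b_2(X)>1$, we describe the local products by the equations \eqref{eq:Q} and not by a list.

Throughout, $X$ is connected, cohomology has complex coefficients, and
\[
H=H^*(X),\qquad e_X=c_2(T_X),\qquad \HH=\bigoplus_{n\geq0}H^*(X^{[n]}).
\]
The Nakajima operators $\fa_m$, the Chern character operators $\mathfrak G_k$, and the small diagonals $\tau_r$ are normalized as in \cite{LQW,LiShi}.

Section~\ref{sec:background} fixes the operator calculus and defines local products. Section~\ref{sec:locality} gives a criterion for locality and applies it to the cup product. In Section~\ref{sec:reconstruction}, we use the graded class algebra of the symmetric group to recover all structure constants from the boundary operator (Theorem~\ref{thm:reconstruction}), and we derive \eqref{eq:Q}. Section~\ref{sec:classification} opens with the main result, Theorem~\ref{thm:main}, and completes its proof. Section~\ref{sec:scalar} solves \eqref{eq:Q} in the scalar case and treats the affine plane (Theorem~\ref{thm:plane}). One Poisson bracket calculation is carried out separately in Appendix~\ref{app:bracket}.

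\section{Heisenberg operators, symbols, and local products}\label{sec:background}
\subsection{The Fock space}
We absorb the usual signs by setting
\[
\theta=-\int_X,\qquad \varepsilon=-e_X,\qquad
\Delta_r=(-1)^{r-1}\tau_{r*},\qquad \fp_m=(-1)^{m-1}\fa_m,
\]
and by using the pairing $(v,w)=(-1)^n\int_{X^{[n]}}v\cup w$ on $H^*(X^{[n]})$. Then $\Delta_r$ is adjoint to $r$-fold multiplication with respect to $\theta$, the product of the two factors of $\Delta_21_X$ is $\varepsilon$, and
\begin{equation}\label{eq:Heisenberg}
[\fp_m(\alpha),\fp_{m'}(\beta)]=m\,\delta_{m,-m'}\,\theta(\alpha\beta).
\end{equation}
The operator $\fp_{-m}(\alpha)$ is adjoint to $\fp_m(\alpha)$, and the negative modes generate $\HH$ freely from the vacuum $|0\rangle$ \cite{Nakajima,Grojnowski}.

For a sequence $p=(p_1,p_2,\ldots)$ of variable even elements of $H$, put
\[
|p\rangle=\exp\Bigl(\sum_{k\geq1}\frac{\fp_{-k}(p_k)}k\Bigr)|0\rangle .
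\]
If $H$ has odd classes, we first extend scalars to a Grassmann algebra. Identities for arbitrary homogeneous classes, with their Koszul signs, are then obtained by taking multilinear terms. By \eqref{eq:Heisenberg},
\begin{equation}\label{eq:coherent}
(|p\rangle,|q\rangle)=\exp\theta\Bigl(\sum_k\frac{p_kq_k}k\Bigr).
\end{equation}
Let $\iota=(1,0,0,\ldots)$. The vector $\mathbf 1=|\iota\rangle$ is the sum of the units $1_{X^{[n]}}$.

\subsection{Symbols}
Let $A=\bigoplus_{d\geq0}A^d$ be a commutative graded $\Q$-algebra with an element $\varepsilon\in A^2$. The main example is $A_X$, with $A_X^d=H^{2d}(X)$ and $\varepsilon=-e_X$. For a partition $\lambda$, write $\ell(\lambda)$ for its length and $p_\lambda=\prod_ip_{\lambda_i}$. A \emph{symbol} is a series
\[
P(p,q)=\sum_{|\lambda|=|\mu|\geq1}c_{\lambda\mu}\,p_\lambda q_\mu,\qquad c_{\lambda\mu}\in A.
\]
The \emph{total degree} of a term is $\deg c_{\lambda\mu}+\ell(\lambda)+\ell(\mu)$. Over $A_X$, a symbol defines operators
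\[
\widehat P(\gamma)=\sum_{\lambda,\mu}\fp_{-\lambda_1}\fp_{-\lambda_2}\cdots\fp_{\mu_1}\fp_{\mu_2}\cdots
\bigl(\Delta_{\ell(\lambda)+\ell(\mu)}(c_{\lambda\mu}\gamma)\bigr),\qquad\gamma\in H.
\]
They satisfy $(|p\rangle,\widehat P(\gamma)|q\rangle)=\theta(\gamma P(p,q))\,(|p\rangle,|q\rangle)$. In particular, they are self-adjoint when $P(p,q)=P(q,p)$.

We use Wick's theorem in the following form. If diagonal insertions are contracted along the edges of a connected graph $\Gamma$, they merge into one diagonal insertion, multiplied by $\varepsilon^{b_1(\Gamma)}$. Indeed, the edges of a spanning tree merge the diagonals, and each remaining edge multiplies two factors of one diagonal; compare \cite[Lemma 3.2]{LQW}. It follows that $[\widehat P(\alpha),\widehat Q(\beta)]$ is the operator with symbol $P\circ Q-Q\circ P$ and insertion $\alpha\beta$, where
\begin{equation}\label{eq:circ}
P\circ Q=\sum_{m\geq1}\frac{\varepsilon^{m-1}}{m!}\sum_{k_1,\ldots,k_m}k_1\cdots k_m\,
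\frac{\partial^mP}{\partial q_{k_1}\cdots\partial q_{k_m}}\,
\frac{\partial^mQ}{\partial p_{k_1}\cdots\partial p_{k_m}} .
\end{equation}
The part of $P\circ Q-Q\circ P$ with $m=1$ is a Poisson bracket $\{P,Q\}$. To compute it, put
\[
u=\sum_{k\geq1}(p_kz^k+q_kz^{-k}),\qquad D=z\frac d{dz},
\]
and let $\ct f$ denote the constant term of $f$ in $z$. Define the gradient $\nabla P$, up to a term independent of $z$, by $\delta P=\ct{\nabla P\cdot\delta u}$. Then
\begin{equation}\label{eq:Poisson}
\{P,Q\}=\ct{D(\nabla P)\,\nabla Q}.
\end{equation}
The symbol $\ct{u^2}$ has zero bracket with every symbol. We regard a sequence $(\omega_k)_{k\geq1}$ as the operator $z^k\mapsto\omega_{|k|}z^k$, with $\omega_0=0$. This operator commutes with $D$ and is symmetric for the form $\ct{fg}$.

\subsection{Local products}
For partitions $\lambda,\mu,\nu$ of $n\geq1$, set
\[
d(\lambda,\mu,\nu)=n+2-\ell(\lambda)-\ell(\mu)-\ell(\nu).
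\]
We call $n$ the \emph{size} of the triple. Let $\Hur_{\lambda\mu\nu}$ be $1/n!$ times the number of triples in $\mathfrak S_n$ of cycle types $\lambda,\mu,\nu$ that have product one and act transitively. The associated coverings have genus $d/2$.

\begin{definition}\label{def:local}
A \emph{local product} on $\HH$ consists of a graded, supercommutative, associative product $*$ on each $H^*(X^{[n]})$, with unit $1_{X^{[n]}}$ and with invariant Poincar\'e pairing, such that
\begin{equation}\label{eq:local}
(|p\rangle*|q\rangle,|r\rangle)=\exp\theta(F),\qquad
F=\sum_{n\geq1}\ \sum_{\lambda,\mu,\nu\vdash n}h_{\lambda\mu\nu}\,p_\lambda q_\mu r_\nu,
\end{equation}
for some classes $h_{\lambda\mu\nu}\in A_X$, and $h_{\lambda\mu\nu}=\Hur_{\lambda\mu\nu}$ whenever $d(\lambda,\mu,\nu)=0$.
\end{definition}

The function $\theta(F)$ determines $F$. To see this, take all variables to be scalars, replace $p_k$ by $(1+t\gamma)^kp_k$, and differentiate at $t=0$. Since $\fp_{-k}(\alpha)$ has cohomological degree $2k-2+\deg\alpha$, the grading of the product forces $h_{\lambda\mu\nu}\in H^{2d}(X)$, where $d=d(\lambda,\mu,\nu)$.

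Wick's theorem gives $(|p\rangle*|q\rangle,|r\rangle*|s\rangle)=\exp\theta(F\star F)$, where
\begin{equation}\label{eq:star}
(F\star F)(p,q;r,s)=\sum_\Gamma\frac{\varepsilon^{b_1(\Gamma)}}{|\operatorname{Aut}\Gamma|}\,F_\Gamma .
\end{equation}
Here $\Gamma$ runs over connected bipartite graphs. To form $F_\Gamma$, place $F(p,q,v)$ at each left vertex and $F(w,r,s)$ at each right vertex, apply $\sum_kk\,\partial_{v_k}\partial_{w_k}$ along each edge, and set $v=w=0$. In a term of size $n$, the sizes of the left vertices add up to $n$, and so do those of the right vertices. Formula~\eqref{eq:star} makes sense over any $(A,\varepsilon)$.

\begin{definition}\label{def:structure}
A \emph{local structure} over $(A,\varepsilon)$ is a series $F$ as in \eqref{eq:local}, with coefficients in $A$, such that:
\begin{enumerate}
\item[(L1)] $h_{\lambda\mu\nu}\in A^d$ for $d=d(\lambda,\mu,\nu)$, and $h_{\lambda\mu\nu}=\Hur_{\lambda\mu\nu}$ if $d=0$;
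\item[(L2)] $F$ is symmetric in $p,q,r$, and $F(p,q,\iota)=\sum_kp_kq_k/k$;
\item[(L3)] $F\star F$ is symmetric in $p,q,r,s$.
\end{enumerate}
Its \emph{boundary sequence} is given by $\omega_1=0$ and $\omega_k=h_{(k),(k),(2,1^{k-2})}\in A^1$ for $k\geq2$.
\end{definition}

Thus local products on $\HH$ are the same as local structures over $(A_X,-e_X)$. Over every $(A,\varepsilon)$ there is the local structure
\[
F^{\mathrm{orb}}=\sum\Hur_{\lambda\mu\nu}\,\varepsilon^{d/2}\,p_\lambda q_\mu r_\nu .
\]
It satisfies (L3) because $F^{\mathrm{orb}}\star F^{\mathrm{orb}}$ counts connected coverings with four branch points, weighted by $\varepsilon^{\text{genus}}$. Its boundary sequence is zero. Over $A_X$ it is the Lehn--Sorger product, and the theorem of \cite{LehnSorger} says that this is the cup product when $X$ is a K3 surface.

For any local structure we write
\[
I_k(p,q)=\frac{\partial F}{\partial r_k}(p,q,\iota).
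\]
For a local product, $k\widehat I_k(\gamma)$ is multiplication by $\fp_{-k}(\gamma)\mathbf 1$, by \eqref{eq:local}.

\section{Chern character operators and locality}\label{sec:locality}
Call a sequence of symbols $P_1,P_2,\ldots$ over $A_X$ \emph{admissible} if it has the following properties. Each $P_k$ is symmetric in $p,q$ and homogeneous of total degree $k+1$. Modulo classes of positive degree,
\[
P_k\equiv\frac{\ct{u^{k+1}}}{k+1}.
\]
Finally, all the operators $\widehat P_k(\gamma)$ supercommute.

The Chern character operators provide an example. By \cite{Lehn} and \cite[Theorem 4.7]{LQW} (see also \cite[Section 3]{LiShi}), $k!\,\mathfrak G_{k-1}(\gamma)$ has a symbol of total degree $k+1$ of the form
\begin{equation}\label{eq:G-symbol}
\frac{\ct{u^{k+1}}}{k+1}+\varepsilon\,T_k+K_XT_k'+K_X^2T_k'',
\end{equation}
where $T_k,T_k',T_k''$ have rational coefficients independent of $X$. These operators are cup products, so they are self-adjoint and supercommute. For $k=2$, Lehn's formula gives the symbol
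\begin{equation}\label{eq:Lehn}
\tfrac13\ct{u^3}+K_X\sum_m(m-1)p_mq_m .
\end{equation}

\begin{proposition}\label{prop:locality}
Let $(P_k)$ be admissible. There is a unique supercommutative associative product on each $H^*(X^{[n]})$, with unit $1_{X^{[n]}}$, for which all $\widehat P_k(\gamma)$ are multiplication operators. This product is local.

Moreover, for every local structure, the parts of $I_2$ and $I_3$ with coefficients of degree zero are
\begin{equation}\label{eq:I23}
I_2^0=\tfrac16\ct{u^3},\qquad I_3^0=\tfrac1{12}\ct{u^4}-\tfrac18\ct{u^2}^2 .
\end{equation}
\end{proposition}
\begin{proof}
\noindent\emph{(1) The product.}
Conjugation by $\exp\fp_{-1}(1_X)$ replaces $P_k(p,q)$ by $P_k(p,\iota+q)$. In a monomial $p_\lambda q_\mu$ of the latter, $|\lambda|-|\mu|$ is the number of factors $q_1$ that were replaced by $1$. A monomial of $P_k$ has at most $k+1$ factors, and at least one of them is some $p_j$. Hence this number is at most $k$, with equality only for $p_kq_1^k$, whose coefficient in $P_k$ is one. Thus
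\begin{equation}\label{eq:triangular}
P_k(p,\iota+q)=p_k+R_k(p,q),
\end{equation}
where $|\lambda|-|\mu|<k$ in every monomial of $R_k$.

By induction on $\sum k_i$, every vector $\fp_{-k_1}(\gamma_1)\cdots\fp_{-k_m}(\gamma_m)\mathbf 1$ is obtained from $\mathbf 1$ by a polynomial in the $\widehat P_k(\gamma)$. So $1_{X^{[n]}}$ is a cyclic vector for a supercommutative algebra of operators on $H^*(X^{[n]})$. This gives the product and its uniqueness. The product is graded because $\widehat P_k(\gamma)$ has degree $2k-2+\deg\gamma$. The pairing is invariant because these operators are self-adjoint.

\smallskip
\noindent\emph{(2) The exponential form.}
Write $r=\iota+\rho$ and $W=\log(|p\rangle*|q\rangle,|r\rangle)$. Give $\rho_k$ weight $k$, and let $W_m$ be the part of $W$ of weight $m$. By \eqref{eq:coherent}, $W_0=\theta(\sum p_kq_k/k)$.

On $|r\rangle$, the operator $\fp_j(\gamma)$ acts as multiplication by $\theta(\gamma r_j)$. The operator $\fp_{-j}(\gamma)$ acts as $j\partial_j^\gamma$, where $\partial_j^\gamma$ is the derivative with respect to $r_j$ in the direction $\gamma$. Since $\widehat P_k(\gamma)$ is a multiplication operator, it can be moved from $|r\rangle$ to $|p\rangle$. By \eqref{eq:triangular},
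\begin{equation}\label{eq:recursion}
k\,\partial_k^\gamma W=e^{-W}\bigl(\mathcal P_k(\gamma)-\mathcal R_k(\gamma)\bigr)e^W.
\end{equation}
Here $\mathcal P_k(\gamma)$ is the differential operator in $p$ given by $P_k$, and $\mathcal R_k(\gamma)$ is the differential operator in $\rho$ given by $R_k$. The latter lowers weight by less than $k$. So the part of the right side of weight $m-k$ involves only the $W_{m'}$ with $m'<m$.

Suppose that each of these has the form $\theta(F_{m'})$, for a series $F_{m'}$ over $A_X$. Wick's theorem then shows that $k\,\partial_k^\gamma W_m=\theta(\gamma Q_{k,m})$, for a series $Q_{k,m}$ over $A_X$. Euler's identity gives
\[
mW_m=\theta\Bigl(\sum_k\rho_kQ_{k,m}\Bigr).
\]
By induction, $W=\theta(F)$. In size $n$, only the weights $m\leq n$ occur.

\smallskip
\noindent\emph{(3) The terms of degree zero.}
Modulo classes of positive degree, this recursion involves only the symbols $\ct{u^{k+1}}/(k+1)$. The degree-zero part of $F$ is therefore independent of $X$ and of the admissible sequence. For the Chern character operators of a K3 surface, it is the degree-zero part of $F^{\mathrm{orb}}$ by \cite{LehnSorger}. Hence the product is local.

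At $\rho=0$ and in degree zero, \eqref{eq:recursion} says that $P_k((jI_j^0)_j,\iota)\equiv P_k(p,q)$. For $k=1,2,3$ this reads
\[
I_1^0=\tfrac12\ct{u^2},\qquad 2I_2^0=\tfrac13\ct{u^3},\qquad 3I_3^0+\tfrac32(I_1^0)^2=\tfrac14\ct{u^4}.
\]
All local structures have the same degree-zero part, so \eqref{eq:I23} follows.
\end{proof}

By \eqref{eq:I23} and (L1), every local structure satisfies
\begin{equation}\label{eq:I2}
I_2=\tfrac16\ct{u^3}+\tfrac12\ct{u\,\omega u}.
\end{equation}
Proposition~\ref{prop:locality} and \eqref{eq:Lehn} now give the following statement.

\begin{corollary}\label{cor:cup}
The cup product on $\HH$ is local, with $\omega_k=(k-1)K_X/2$.
\end{corollary}

\section{Reconstruction from the boundary operator}\label{sec:reconstruction}
In this section $(A,\varepsilon)$ is arbitrary. We show that a local structure is determined by its boundary sequence, and that this sequence satisfies \eqref{eq:Q}. The boundary class does not generate the ring. The first statement rests instead on a property of the high-degree part of the graded class algebra.

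\subsection{The graded class algebra}
Let $C_\lambda$ be the sum of the permutations of cycle type $\lambda\vdash n$. Filter the center of $\Q\mathfrak S_n$ by $\deg C_\lambda=n-\ell(\lambda)$, and let $\mathsf Z_n$ be the associated graded ring. It vanishes in degrees at least $n$. Its part of degree $n-1$ is spanned by $\delta^{n-1}$, where $\delta$ is the sum of the transpositions. We say that an element of degree $n-\ell$ has \emph{length} $\ell$.

We recall Macdonald's description of $\mathsf Z_n$ \cite[I.7, Examples 24--25]{Macdonald}. Let $\Lambda$ be the ring of symmetric functions over $\Q$, with power sums $\pi_m$ and complete symmetric functions $\mathsf h_m$. Define $\mathsf h_m^*$ by requiring $t+\sum\mathsf h_m^*t^{m+1}$ to be the compositional inverse of $t+\sum\mathsf h_mt^{m+1}$. Let $(g_\rho)$ be the basis dual to $(\mathsf h_\rho^*)$ for the Hall pairing. Then $\mathsf Z_n$ is the quotient of the graded ring $\Lambda$ by the span of the $g_\rho$ with $|\rho|+\ell(\rho)>n$.

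Lagrange inversion gives
\[
\pi_m=[t^m]\Bigl(1+\sum_{k\geq1}\mathsf h_k^*t^k\Bigr)^{-m}.
\]
Every $\mathsf h_\rho^*$ with $\rho\vdash m$ occurs here, with sign $(-1)^{\ell(\rho)}$. No cancellation takes place when such expansions are multiplied. By duality, $\pi_\tau$ occurs in $g_\rho$ if and only if $\tau$ is a \emph{coarsening} of $\rho$, that is, $\tau$ is obtained by adding up groups of parts of $\rho$.

\begin{lemma}\label{lem:ideal}
Let $1\leq\ell<n$. Every element of $\mathsf Z_n$ of length $\ell$ lies in the ideal generated by the elements of degrees $1,\ldots,\ell$.
\end{lemma}
\begin{proof}
Let $\kappa=(\kappa_1\geq\cdots\geq\kappa_m)$ be a partition of $n-\ell$. We prove that $\pi_\kappa$ lies in the ideal by descending induction on $\sum\kappa_i^2$. This is clear if $\kappa_m\leq\ell$. Otherwise put
\[
\rho=(\kappa_1,\ldots,\kappa_{m-1},\kappa_m-\ell,1^\ell).
\]
Then $|\rho|+\ell(\rho)=n+m$, so $g_\rho=0$ in $\mathsf Z_n$. The term $\pi_\kappa$ occurs in $g_\rho$.

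Consider a coarsening $\tau\neq\kappa$ of $\rho$. If some group consists only of the $\ell$ new parts $1$, then $\tau$ has a part at most $\ell$, and $\pi_\tau$ lies in the ideal. If not, $\tau$ is obtained from $\kappa$ by moving units from the smallest part to other parts and then merging parts. Both operations increase the sum of the squares, so $\pi_\tau$ lies in the ideal by induction. The relation $g_\rho=0$ now proves the claim for $\pi_\kappa$.
\end{proof}

\begin{lemma}[Cocycle lemma]\label{lem:cocycle}
Let $d\geq1$. Let $\phi$ be a symmetric trilinear map from $\mathsf Z_n$ to a $\Q$-vector space, supported in total degree $2n-2+d$. Suppose that
\begin{equation}\label{eq:cocycle}
\phi(x_1,x_2,x_3x_4)+\phi(x_1x_2,x_3,x_4)
\end{equation}
is symmetric in $x_1,\ldots,x_4$, and that $\phi(\delta,C_{(n)},C_{(n)})=0$. Then $\phi=0$.
\end{lemma}
\begin{proof}
Suppose not. Choose a homogeneous element $a$, of least degree $j$, for which $B(x,y)=\phi(a,x,y)$ is nonzero. The form $B$ pairs lengths $\ell,\ell'\geq1$ only when
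\begin{equation}\label{eq:lengths}
\ell+\ell'=j+2-d\leq j+1 .
\end{equation}
If $j\leq1$, this forces $j=d=\ell=\ell'=1$, which is excluded by hypothesis. Hence $2\leq j<n$.

Let $c$ be homogeneous of degree less than $j$, so that $\phi(c,\cdot,\cdot)=0$. Comparing \eqref{eq:cocycle} for $(a,x,c,y)$ and $(a,y,c,x)$ gives
\begin{equation}\label{eq:balanced}
B(x,cy)=B(cx,y).
\end{equation}
We also have $B(\cdot,1)=0$, by the minimality of $j$.

We show that $B(x,y)=0$ by induction on the length $\ell'$ of $y$. If $\ell'=1$, we may take $y=\delta^{n-1}$, and \eqref{eq:balanced} gives $B(x,y)=B(\delta^{n-1}x,1)=0$. If $\ell'\geq2$, then $x$ has length $\ell\leq j-1$ by \eqref{eq:lengths}. By Lemma~\ref{lem:ideal}, $x=\sum c_ix_i$ with $1\leq\deg c_i<j$. Thus $B(x,y)=\sum B(x_i,c_iy)$. Each $c_iy$ is zero or has smaller length than $y$, so this sum vanishes. We conclude that $B=0$, a contradiction.
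\end{proof}

\subsection{The reconstruction theorem}
\begin{theorem}\label{thm:reconstruction}
For partitions $\lambda,\mu,\nu$ of $n$, there is a polynomial $\mathsf P_{\lambda\mu\nu}$ with rational coefficients such that
\[
h_{\lambda\mu\nu}=\mathsf P_{\lambda\mu\nu}(\omega_2,\ldots,\omega_n,\varepsilon)
\]
for every local structure over every $(A,\varepsilon)$.
\end{theorem}
\begin{proof}
The equations (L1)--(L3) in sizes at most $N$ involve only the coefficients of sizes at most $N$. Call a solution of these equations an $N$-structure. We first show that two $N$-structures $F,F'$ with the same $\omega_2,\ldots,\omega_N$ are equal.

Otherwise, let $n$ be the least size in which they differ. Let $d\geq1$ be the least degree in which they differ in size $n$, and let $\Phi$ be the part of $F-F'$ of size $n$ and degree $d$. Consider the part of $F\star F-F'\star F'$ of size $n$ and degree $d$. A graph contributing to it has one vertex carrying $\Phi$. For degree reasons, the graph is a tree and its other vertices have degree zero. The vertex carrying $\Phi$ has size $n$, so it is alone on its side, and the remaining vertices are leaves. Hence this part equals
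\begin{equation}\label{eq:linearized}
\Phi(p,q,r\diamond s)+\Phi(p\diamond q,r,s),\qquad
(r\diamond s)_k=k\sum_{d((k),\mu,\nu)=0}\Hur_{(k)\mu\nu}\,r_\mu s_\nu .
\end{equation}

The polynomial $(r\diamond s)_k$ enumerates the factorizations of a fixed $k$-cycle into two permutations whose degrees add up to $k-1$. A factorization of an arbitrary permutation in which the degrees add is the same as such a factorization of each of its cycles. With $C(r)=\sum_{\mu\vdash n}r_\mu C_\mu$, we therefore have $C(r)C(s)=C(r\diamond s)$ in $\mathsf Z_n$.

Define a trilinear map $\phi$ from $\mathsf Z_n$ to $A^d$ by $\phi(C(p),C(q),C(r))=\Phi(p,q,r)$. It is symmetric and supported in total degree $2n-2+d$. By (L3), the expression \eqref{eq:linearized} is symmetric in $p,q,r,s$, and this is the symmetry of \eqref{eq:cocycle}. Also $\phi(\delta,C_{(n)},C_{(n)})=0$, because $F$ and $F'$ have the same $\omega_n$. Lemma~\ref{lem:cocycle} gives $\Phi=0$, a contradiction.

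Now let $U$ be the graded $\Q$-algebra generated by $\varepsilon$ and by symbols $h_{\lambda\mu\nu}$ of size at most $N$ and of positive degree, subject to the equations of an $N$-structure. Over $U/(\omega_2,\ldots,\omega_N,\varepsilon)$, the universal $N$-structure and the truncation of $F^{\mathrm{orb}}$ have the same boundary coefficients. They are therefore equal. So the ideal of elements of positive degree in $U$ is generated by $\omega_2,\ldots,\omega_N,\varepsilon$. By induction on the degree, these elements generate $U$ as a $\Q$-algebra. This proves the theorem for partitions of $N$.
\end{proof}

\subsection{The quadratic relation}
\begin{lemma}\label{lem:forms}
A sequence $(\omega_k)$ with $\omega_1=0$ satisfies \eqref{eq:Q} if and only if there is a sequence $(\sigma_k)$ such that
\begin{equation}\label{eq:Q-field}
\ct{Du\,(\omega u)^2}=-\ct{u^2\,D\sigma u}.
\end{equation}
In that case one may take $\sigma_k=S_k/k$, and \eqref{eq:Q-field} remains true if a term independent of $z$ is added to $u$.
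\end{lemma}
\begin{proof}
Comparing the coefficients of $p_ap_bq_{a+b}$, or of $q_aq_bp_{a+b}$, turns \eqref{eq:Q-field} into
\begin{equation}\label{eq:coboundary}
(a\omega_b+b\omega_a)\omega_{a+b}-(a+b)\omega_a\omega_b=(a+b)\sigma_{a+b}-a\sigma_a-b\sigma_b .
\end{equation}
We may subtract $\sigma_1$ from every $\sigma_k$. The equations with $a=1$ then say that $k\sigma_k=S_k$. For the last assertion, $D$ and $\omega$ kill terms independent of $z$, and $\ct{u\,D\sigma u}=0$.
\end{proof}

\begin{lemma}\label{lem:cubic}
Let $C$ be a cubic symbol that is symmetric in $p,q$. If $\{\ct{u^3},C\}=0$, then $C$ is a multiple of $\ct{u^3}$.
\end{lemma}
\begin{proof}
Write $u=\sum u_kz^k$ and $C=\sum c(k_1,k_2,k_3)u_{k_1}u_{k_2}u_{k_3}$. The sum is over nonzero integers with sum zero, and $c$ is symmetric and even. By \eqref{eq:Poisson}, the hypothesis says that
\[
\sum_{i<j}(k_i+k_j)\,c(k_i+k_j,k_l,k_m)=0,\qquad\{i,j,l,m\}=\{1,2,3,4\},
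\]
for all nonzero $k_1,\ldots,k_4$ with sum zero; terms with $k_i+k_j=0$ are omitted. Constants are solutions, so we may assume that $c(1,1,-2)=0$. Let $n\geq3$, and suppose that $c$ vanishes when all its arguments have absolute value less than $n$. The quadruples $(a,n-a,-b,b-n)$ show that $c(a,n-a,-n)$ does not depend on $a$. The quadruple $(1,1,n-2,-n)$ then shows that $2n$ times this common value is zero.
\end{proof}

\begin{proposition}\label{prop:necessity}
The boundary sequence of a local structure satisfies \eqref{eq:Q} in $A^2$.
\end{proposition}
\begin{proof}
Apply $\partial_{r_2}\partial_{s_3}$ to $(F\star F)(p,r;s,q)$ at $r=s=\iota$. By (L2), each vertex that is not differentiated is a leaf, and its effect is to substitute $q$ for $v$ or $p$ for $w$. The two remaining vertices are joined by $m\geq1$ edges. The result is $I_2\circ I_3$. The symmetry in $r,s$ therefore gives
\begin{equation}\label{eq:I2I3}
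I_2\circ I_3=I_3\circ I_2 .
\end{equation}
Write $I_2=I_2^0+V$ with $V=\frac12\ct{u\,\omega u}$, and write $I_3=I_3^0+C+Q$. Here $C$ is cubic with coefficients in $A^1$, and $Q$ is quadratic with coefficients in $A^2$.

In degree one, \eqref{eq:I2I3} reads $\{I_2^0,C\}+\{V,I_3^0\}=0$. Put $C_0=\frac12\ct{u^2\,\omega u}$. Then $\nabla C_0=u\,\omega u+\frac12\omega(u^2)$, and \eqref{eq:I23} gives
\[
\{I_2^0,C_0\}=\tfrac13\ct{D(u^3)\,\omega u}=-\{V,I_3^0\}.
\]
By Lemma~\ref{lem:cubic}, $C=C_0+cI_2^0$ for some $c\in A^1$. Subtracting $cI_2$ from $I_3$ preserves \eqref{eq:I2I3}, so we may assume that $C=C_0$.

In degree two, \eqref{eq:I2I3} reads $\{V,C_0\}+\{I_2^0,Q\}+\varepsilon\,\Xi=0$, where $\Xi$ depends only on $I_2^0$ and $I_3^0$. Subtract the same equation for $F^{\mathrm{orb}}$. We obtain
\[
\{V,C_0\}+\bigl\{I_2^0,\tfrac12\ct{u\,\eta u}\bigr\}=0
\]
for some sequence $(\eta_k)$ in $A^2$. The two brackets are
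\[
-\tfrac12\ct{Du\,(\omega u)^2}+\tfrac12\ct{u^2\,D\omega^2u}
\qquad\text{and}\qquad-\tfrac12\ct{u^2\,D\eta u}.
\]
Hence \eqref{eq:Q-field} holds with $\sigma=\eta-\omega^2$, and Lemma~\ref{lem:forms} applies.
\end{proof}

\section{The classification of local products}\label{sec:classification}
We now show that on a surface there is no condition other than \eqref{eq:Q}. For a formal variable $x$, put
\[
L_x(t)=-\log(1-xt),\qquad\varphi_x(t)=L_x'(t)=\frac x{1-xt}.
\]
When no argument is written, these functions are evaluated at $u$. For a sequence $\sigma$, define a linear map $\cB_\sigma$ from polynomials in $t,t'$ to symbols by
\[
\cB_\sigma\bigl(f'(t)g'(t')\bigr)=\ct{f(u)\,\sigma g(u)}.
\]
The constants of integration do not matter, since $\sigma_0=0$. Given $(\omega_k)$, take $\sigma_k=S_k/k$ and set
\begin{equation}\label{eq:E}
\begin{gathered}
\cE_x^0=\sum_{k\geq1}\frac{x^k\ct{u^{k+1}}}{k(k+1)},\qquad
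\cE_x^1=\frac12\ct{L_x\,\omega L_x},\\
\cE_x^2=\frac12\ct{\varphi_x\,(\omega L_x)^2}
+\frac12\,\cB_\sigma\!\left(\varphi_x(t)\varphi_x(t')\,\frac{L_x(t')-L_x(t)}{t'-t}\right).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective complex surface. Taking the boundary sequence is a bijection from the set of local products on $\HH$ to the set of sequences $(\omega_k)_{k\geq1}$ in $H^2(X)$ that have $\omega_1=0$ and satisfy \eqref{eq:Q}.

The multiplication operators of the product attached to $(\omega_k)$ are generated by the $\widehat P_k(\gamma)$, for $k\geq1$ and $\gamma\in H^*(X)$, where
\begin{equation}\label{eq:Pk}
P_k=k\,[x^k]\bigl(\cE_x^0+\cE_x^1+\cE_x^2\bigr)-e_XT_k
\end{equation}
and $T_k$ is the Li--Qin--Wang symbol in \eqref{eq:G-symbol}. The zero sequence gives the Lehn--Sorger product, and $\omega_k=(k-1)K_X/2$ gives the cup product.
\end{theorem}

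Subsection~\ref{sec:commuting} shows that the symbols \eqref{eq:Pk} form an admissible sequence. Subsection~\ref{sec:completion} combines this with the previous sections, and Subsection~\ref{sec:examples} gives examples.

\subsection{The commuting operators}\label{sec:commuting}
\begin{proposition}\label{prop:bracket}
Let $(\omega_k)$ be a sequence in a commutative $\Q$-algebra that has $\omega_1=0$ and satisfies \eqref{eq:Q}. Then
\[
\sum_{i+j=m}\{\cE_x^i,\cE_y^j\}=0\qquad\text{for }m=0,1,2.
\]
\end{proposition}
We prove this in Appendix~\ref{app:bracket}.

\begin{proposition}\label{prop:admissible}
If $\omega_k\in H^2(X)$, $\omega_1=0$, and \eqref{eq:Q} holds, then \eqref{eq:Pk} is admissible.
\end{proposition}
\begin{proof}
The coefficient of $x^k$ in $\cE_x^i$ has degree $k+1-i$ in $u$, and its coefficients lie in $H^{2i}(X)$. It is invariant under $z\mapsto z^{-1}$, which exchanges $p$ and $q$. Put
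\[
J_k=\frac{\ct{u^{k+1}}}{k+1}+\varepsilon T_k .
\]
On a K3 surface, $J_k$ is the symbol of $k!\,\mathfrak G_{k-1}$, and $\varepsilon\neq0$. It follows that $T_k$ is symmetric in $p,q$. It also follows that $J_k\circ J_l=J_l\circ J_k$ over $\Q[\varepsilon]/(\varepsilon^2)$, and hence on every surface.

On $X$, the class $\varepsilon$ annihilates all classes of positive degree, and a product of three of the $\omega_k$ is zero. By \eqref{eq:circ}, we obtain
\[
P_k\circ P_l-P_l\circ P_k=kl\,[x^ky^l]\sum_{1\leq i+j\leq2}\{\cE_x^i,\cE_y^j\}.
\]
This vanishes by Proposition~\ref{prop:bracket}.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The boundary sequence of a local product satisfies \eqref{eq:Q} by Proposition~\ref{prop:necessity}. By Theorem~\ref{thm:reconstruction}, it determines $F$, and hence the product.

Conversely, let $(\omega_k)$ be as in the theorem. By Propositions~\ref{prop:admissible} and~\ref{prop:locality}, the operators $\widehat P_k(\gamma)$ generate the multiplication operators of a local product. We have $T_2=0$, since a symbol has no linear terms. Therefore
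\[
P_2=\tfrac13\ct{u^3}+\ct{u\,\omega u},\qquad P_2(p,\iota)=p_2+2\omega_1p_1=p_2 .
\]
So $\widehat P_2(\gamma)$ is multiplication by $\fp_{-2}(\gamma)\mathbf 1$, which means that $P_2=2I_2$. By \eqref{eq:I2}, the boundary sequence of this product is $(\omega_k)$. The last assertion of the theorem follows from injectivity and Corollary~\ref{cor:cup}.
\end{proof}

\subsection{Examples}\label{sec:examples}
The terms of \eqref{eq:E} of order $x^3$ are
\[
\tfrac1{12}\ct{u^4}+\tfrac12\ct{u^2\,\omega u}+\sum_k(\omega_k^2+\sigma_k)\,p_kq_k .
\]
For $\omega_k=(k-1)K_X/2$, we have $\sigma_k=(k-1)(k-2)K_X^2/12$, and
\[
\omega_k^2+\sigma_k=\Bigl(\frac{(k-1)(2k-1)}6-\frac{k-1}4\Bigr)K_X^2 .
\]
The formula for $\mathfrak G_2$ in \cite[Section 4]{LiShi} then gives
\[
\widehat P_3(\gamma)=6\,\mathfrak G_2(\gamma)-\tfrac32\,\mathfrak G_1(K_X\gamma).
\]
This confirms directly that $\widehat P_3(\gamma)$ is a cup-product operator.

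There are many other solutions when $b_2(X)>1$. Every sequence in a totally isotropic subspace of $H^2(X)$, with $\omega_1=0$, is a solution. So is a sum of solutions that take values in mutually orthogonal subspaces. In particular, Proposition~\ref{prop:scalar} below gives a local product with
\[
\omega_k=\sum_i\Omega_k(\xi_i)\,\gamma_i
\]
for any pairwise orthogonal classes $\gamma_i\in H^2(X)$ and any $\xi_i\in\C$ that are not roots of unity.

\section{Scalar solutions and the affine plane}\label{sec:scalar}
\subsection{Solution of the quadratic relation}
\begin{proposition}\label{prop:scalar}
The sequences of complex numbers that have $\omega_1=0$ and satisfy \eqref{eq:Q} are the following, where $\beta\in\C$:
\begin{enumerate}
\item[(i)] $\omega_k=\beta\,\Omega_k(\xi)$, where $\xi\in\C$ is not a root of unity;
\item[(ii)] $\omega_k=\beta(k^2-1)$;
\item[(iii)] $\omega_k=\beta$ if $N\mid k$ and $\omega_k=0$ otherwise, where $N\geq2$.
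\end{enumerate}
The sequences \textup{(ii)} and \textup{(iii)} are termwise limits of sequences \textup{(i)}. A solution with $(\omega_2,\omega_3)\neq(0,0)$ is determined by $\omega_2$ and $\omega_3$.
\end{proposition}
\begin{proof}
\noindent\emph{(1) These sequences are solutions.}
Put $f_k=(1+\xi^k)/(1-\xi^k)$. Then $(f_a+f_b)f_{a+b}=1+f_af_b$. So the sequence $kf_k$ satisfies \eqref{eq:coboundary} with $\sigma_k=k^2/3$. Adding a constant $c$ to every $\omega_k$ preserves \eqref{eq:coboundary}, provided that we add $c\,\omega_k$ to $\sigma_k$. Hence (i) is a solution. As $\xi\to1$, the ratio $\Omega_k/\Omega_2$ tends to $(k^2-1)/3$. As $\xi$ tends to a primitive $N$th root of unity, $\Omega_k/\Omega_N$ tends to $1$ if $N\mid k$ and to $0$ otherwise. This gives (ii) and (iii).

For the converse, let $n\geq4$ and $2\leq a\leq n-2$. Equation~\eqref{eq:Q} with $b=n-a$ expresses $c_a\omega_n$ in terms of $\omega_2,\ldots,\omega_{n-1}$, where
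\[
c_a=a\,\omega_{n-a}+(n-a)\,\omega_a-\omega_{n-1}.
\]
If some $c_a$ is nonzero, then $\omega_n$ is determined by the earlier terms. In each case below we compare a given solution with a listed one, by induction on $n$.

\smallskip
\noindent\emph{(2) The case $\omega_2=0$.}
Suppose that the solution is nonzero, and let $N\geq3$ be the first index with $\beta=\omega_N\neq0$. Suppose that it agrees with (iii) below some $n>N$. If $N\mid n-1$, then $c_2=-\beta$. Otherwise $n\geq N+2$, and $c_N$ is $n\beta$ or $(n-N)\beta$. Thus the solution is (iii).

\smallskip
\noindent\emph{(3) The case $\omega_2\neq0$.}
We have $\Omega_2=(1-\xi)/(1+\xi)$ and
\[
\frac{\Omega_3}{\Omega_2}=\frac{2(1+\xi)^2}{1+\xi+\xi^2}.
\]
Choose $\xi\in\C$ for which the right side equals $\omega_3/\omega_2$. If $\xi=0$, compare with $\beta(k-1)$, for which $c_2=2(n-3)\beta$. If $\xi=1$, compare with (ii), for which $c_2=n(n-3)\beta$. If $\xi=-1$, compare with (iii) for $N=2$; here $c_2$ is $n\beta$ for even $n$ and $(n-3)\beta$ for odd $n$.

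In the remaining case, $\xi\neq0$, $\xi^2\neq1$, and $\xi^3\neq1$. Put $\beta=\omega_2/\Omega_2(\xi)$. Suppose that $\xi^k\neq1$ and $\omega_k=\beta\,\Omega_k(\xi)$ for $1\leq k<n$. Then
\[
c_a=2\beta(1-\xi^n)(m_a-m_1),\qquad
m_a=\frac{a(n-a)}{(1-\xi^a)(1-\xi^{n-a})}.
\]
By (1) and continuity in $\xi$, equation~\eqref{eq:Q} with $b=n-a$ takes the form
\begin{equation}\label{eq:step}
(m_a-m_1)\Bigl((1-\xi^n)(\omega_n+\beta f_1)-\beta n(1+\xi^n)\Bigr)=0 .
\end{equation}
Suppose that $m_a=m_1$ for all $a$. Then $(1-\xi^a)(1-\xi^{n-a})=a(n-a)/m_1$ for $0\leq a\leq n$. Taking third differences in $a$ gives $\xi^a=\xi^{n-3-a}$ for $a=0$ and $a=1$. This implies $\xi^2=1$, a contradiction. So the second factor of \eqref{eq:step} vanishes. This is impossible if $\xi^n=1$, and otherwise it gives $\omega_n=\beta\,\Omega_n(\xi)$. Thus $\xi$ is not a root of unity, and the solution is (i).

When $(\omega_2,\omega_3)\neq(0,0)$, the sequence used for comparison depends only on $\omega_2$ and $\omega_3$. This proves the last assertion.
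\end{proof}

Call a local product \emph{natural} if all its coefficients $h_{\lambda\mu\nu}$ are polynomials in $K_X$ and $e_X$. By Theorem~\ref{thm:reconstruction}, this is equivalent to $\omega_k\in\C K_X$ for all $k$. Theorem~\ref{thm:main} and Proposition~\ref{prop:scalar} give the following consequence.

\begin{corollary}\label{cor:natural}
Suppose that $K_X^2\neq0$. The natural local products on $\HH$ are those whose boundary sequence is $K_X$ times one of the sequences \textup{(i)--(iii)}. The cup product is the only one that agrees with the cup product on $X^{[2]}$ and $X^{[3]}$. If $b_2(X)=1$, every local product is natural.
\end{corollary}

\subsection{Deformations of the class algebras}
On a surface, the coefficients with $d>2$ vanish. We now allow all values of $d$. Fix $\varepsilon\in\C$. A \emph{numerical local structure} is a family of complex numbers $h_{\lambda\mu\nu}$ that vanish for $d<0$, equal $\Hur_{\lambda\mu\nu}$ for $d=0$, and satisfy (L2) and (L3).

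For $\varepsilon=1$, this is a commutative Frobenius product on the center of each $\C\mathfrak S_n$, with the usual unit and pairing, whose three-point function is $e^F$. The conditions on its connected structure constants are that they obey the Riemann--Hurwitz inequality and take the usual values in the case of equality.

We use the following results of Bryan and Pandharipande \cite[Sections 3, 4, and 6]{BP}. Let $\overline M_g(\lambda,\mu,\nu)$ be the space of connected stable maps of genus $g$ to $\mathbb P^1$, relative to three points with the given profiles. Its virtual dimension is $2g-d$. Let $\mathbb E$ be the Hodge bundle, and put $\Lambda_g^\vee(t)=\sum_i(-1)^ic_i(\mathbb E)t^{g-i}$. Set
\begin{equation}\label{eq:BP}
h^{\mathrm{GW}}_{\lambda\mu\nu}=\sum_g\hbar^{2g-d}\int_{[\overline M_g(\lambda,\mu,\nu)]^{\mathrm{vir}}}\Lambda_g^\vee(t_1)\Lambda_g^\vee(t_2).
\end{equation}
The series $\exp(F^{\mathrm{GW}}/t_1t_2)$ is the level $(0,0)$ pair of pants of the local theory of curves. The gluing law and the evaluations of the level $(0,0)$ cap and tube give (L3) and (L2), with $\varepsilon=t_1t_2$. The series for the profiles $(k),(k),(2,1^{k-2})$ is
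\begin{equation}\label{eq:BP-omega}
\omega_k^{\mathrm{GW}}=c\,(t_1+t_2)\,\Omega_k(e^{i\hbar}),
\end{equation}
where $c$ is a nonzero constant independent of $k$.

The series \eqref{eq:BP} is a homogeneous polynomial of degree $d$ in $t_1,t_2$. For $d=0$ it equals $\Hur_{\lambda\mu\nu}$, because $c_g(\mathbb E)^2=0$ for $g>0$. Thus it is a local structure over $\C[[\hbar]][t_1,t_2]$. By \cite{OP}, after a rescaling of the Nakajima basis it is the equivariant quantum product on $(\mathbb A^2)^{[n]}$, with quantum parameter $-e^{i\hbar}$.

\begin{theorem}\label{thm:plane}
For each $\varepsilon\in\C$, taking the boundary sequence is a bijection from the numerical local structures to the sequences \textup{(i)--(iii)} of Proposition~\ref{prop:scalar}. The structures of type \textup{(i)} are the specializations of the equivariant quantum cohomology of the Hilbert schemes $(\mathbb A^2)^{[n]}$, with quantum parameter $-\xi$. Those of types \textup{(ii)} and \textup{(iii)} are limits of these.
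\end{theorem}
\begin{proof}
The equations (L2) and (L3) are homogeneous when $h_{\lambda\mu\nu}$ has degree $d$ and $\varepsilon$ has degree two. So a numerical local structure gives a local structure $(h_{\lambda\mu\nu}t^d)$ over $(\C[t],\varepsilon t^2)$. By Theorem~\ref{thm:reconstruction}, it is determined by its boundary sequence. By Propositions~\ref{prop:necessity} and~\ref{prop:scalar}, this sequence is on the list.

For existence, substitute the polynomials $\mathsf P_{\lambda\mu\nu}(\omega,\varepsilon)$ into (L2) and (L3). Each coefficient gives a polynomial equation in $\varepsilon$ and finitely many $\omega_k$. By Theorem~\ref{thm:reconstruction},
\begin{equation}\label{eq:GW-polynomial}
h^{\mathrm{GW}}_{\lambda\mu\nu}=\mathsf P_{\lambda\mu\nu}(\omega^{\mathrm{GW}}_2,\ldots,\omega^{\mathrm{GW}}_n,t_1t_2).
\end{equation}
So these equations hold for the sequence \eqref{eq:BP-omega} and $\varepsilon=t_1t_2$. The elements $t_1+t_2$, $t_1t_2$, and $e^{i\hbar}$ are algebraically independent over $\C$. The equations therefore hold identically in $\beta,\xi,\varepsilon$ for $\omega_k=\beta\,\Omega_k(\xi)$. This gives the structures of type (i) as specializations of \eqref{eq:GW-polynomial}. The other types follow by passing to the limit.
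\end{proof}

The value $\beta=0$ gives the class algebras. The value $\xi=0$ gives the equivariant cup product, whose structure constants are the Jack connection coefficients of \cite{GJ}; see \cite{Mozgovoy}. By Proposition~\ref{prop:scalar}, two numerical local structures with the same $\varepsilon$ coincide as soon as they have the same nonzero pair $(\omega_2,\omega_3)$. Finally, \eqref{eq:GW-polynomial} shows that the connected three-point series for $n$ points depend on $\xi$ only through $\Omega_2(\xi),\ldots,\Omega_n(\xi)$, and that they do so polynomially.

\appendix
\section{A direct proof of the bracket identity}\label{app:bracket}
We prove Proposition~\ref{prop:bracket}. The calculation uses only \eqref{eq:Poisson} and Lemma~\ref{lem:forms}.

\subsection{Orders zero and one}
Put
\[
c=\frac{xy}{x-y},\qquad M=L_x-L_y,\qquad Y_x=\omega L_x,\qquad Y_y=\omega L_y .
\]
We may invert $x-y$, since it is not a zero divisor. The definitions give $\varphi_x\varphi_y=c(\varphi_x-\varphi_y)$, $DL_x=\varphi_xDu$, and $D\varphi_x=\varphi_x^2Du$. Consequently
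\begin{equation}\label{eq:rules}
\begin{gathered}
\varphi_x\varphi_y\,Du=c\,DM,\\
\varphi_x\,DM=D\varphi_x-c\,DM,\qquad
\varphi_y\,DM=c\,DM-D\varphi_y .
\end{gathered}
\end{equation}
We have $\nabla\cE_x^0=L_x$ and $\nabla\cE_x^1=\varphi_xY_x$. In particular,
\begin{equation}\label{eq:flow}
\{\cE_x^0,P\}=\ct{\varphi_x\,Du\,\nabla P}
\end{equation}
is the variation of $P$ under $\delta u=\varphi_xDu$.

For $P=\cE_y^0$, the right side of \eqref{eq:flow} is the constant term of a total derivative, so it vanishes. In order one, \eqref{eq:rules} gives
\[
\{\cE_x^0,\cE_y^1\}+\{\cE_x^1,\cE_y^0\}=c\ct{DM\,(Y_y-Y_x)}=-c\ct{DM\,\omega M}.
\]
This is zero because $D\omega$ is skew-symmetric.

\subsection{Order two}
Write $\cE_x^2=U_x+U_x'$ for the two terms in \eqref{eq:E}. The gradient of the first is
\[
\nabla U_x=\tfrac12\varphi_x^2Y_x^2+\varphi_x\,\omega(\varphi_xY_x).
\]
Using \eqref{eq:rules} and the symmetry of $\omega$, we find
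\begin{align*}
\{\cE_x^0,U_y\}&=\tfrac c2\ct{\varphi_y\,DM\,Y_y^2}+c\ct{\varphi_yY_y\,D(Y_x-Y_y)},\\
\{U_x,\cE_y^0\}&=-\tfrac c2\ct{\varphi_x\,DM\,Y_x^2}-c\ct{\varphi_xY_x\,D(Y_x-Y_y)},\\
\{\cE_x^1,\cE_y^1\}&=c\ct{\varphi_x\,DM\,Y_xY_y}+c\ct{(\varphi_x-\varphi_y)\,Y_y\,DY_x}.
\end{align*}
Add these and substitute the second line of \eqref{eq:rules}. The terms quadratic in $Y_x$, the terms quadratic in $Y_y$, and the mixed terms are the constant terms of, respectively,
\[
\tfrac{c^2}2DM\,Y_x^2-\tfrac c2D(\varphi_xY_x^2),\qquad
\tfrac{c^2}2DM\,Y_y^2-\tfrac c2D(\varphi_yY_y^2),
\]
\[
-c^2DM\,Y_xY_y+c\,D(\varphi_xY_xY_y).
\]
Total derivatives have no constant term. The sum of the three brackets is therefore
\begin{equation}\label{eq:remainder}
\tfrac{c^2}2\ct{DM\,(\omega M)^2}=-\tfrac{c^2}2\ct{M^2\,D\sigma M}.
\end{equation}
The equality is Lemma~\ref{lem:forms}, with $M$ substituted for $u$. This is the only place where \eqref{eq:Q} is used.

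It remains to compute the contribution of $U'$. Define
\[
\cB^-\bigl(f'(t)g'(t')\bigr)=\ct{f(u)\,D\sigma g(u)}.
\]
This map changes sign when $t$ and $t'$ are exchanged. Under $\delta u=\varphi_xDu$, the variation of $f(u)$ is $D\tilde f(u)$, where $\tilde f'=f'\varphi_x$. By \eqref{eq:flow}, every polynomial $w(t,t')$ satisfies
\[
\{\cE_x^0,\cB_\sigma(w)\}=\cB^-\bigl((\varphi_x(t')-\varphi_x(t))\,w\bigr)
=\cB^-\bigl((t'-t)\,\varphi_x(t)\varphi_x(t')\,w\bigr).
\]
Since $\varphi_x(t)\varphi_y(t)=c\,M'(t)$, it follows that
\begin{align*}
\{\cE_x^0,U_y'\}+\{U_x',\cE_y^0\}
&=\tfrac{c^2}2\,\cB^-\bigl(M'(t)M'(t')(M(t)-M(t'))\bigr)\\
&=c^2\,\cB^-\bigl(M(t)M'(t)\,M'(t')\bigr)
=\tfrac{c^2}2\ct{M^2\,D\sigma M}.
\end{align*}
This cancels \eqref{eq:remainder}, and Proposition~\ref{prop:bracket} is proved.

\end{document}
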